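\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round,comma]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\eps}{\varepsilon}

\title{When Are Markets for Models Competitive?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an approximate first welfare theorem for markets in which firms sell prediction models and consumers average them. Suppose biases are nonnegatively correlated and of bounded dimension, and entry is free. If no single model is nearly as accurate as an efficient industry, then \emph{every} equilibrium is nearly efficient and gives almost all surplus to consumers. Models may be complements, and some firms may move first. Conversely, a first mover that can afford such a model, and can add bias to it, monopolizes the market. Together these results yield a sharp threshold. Let error $\eps$ cost one firm about $\eps^{-p}$ and cost an industry about $\eps^{-q}$. Large markets are perfectly competitive if $p>q+1$, while the first mover takes the entire surplus if $p<q+1$. When $q<p<q+1$ the monopoly is purely strategic: simultaneous entry, or a cap on the cost of a model, would produce perfect competition.
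\end{abstract}

\section{Introduction}

A predictive model is expensive to train and cheap to copy. Some observers conclude that the market for artificial intelligence tends toward monopoly \citep{kv}. Others dispute this \citep{gs}. A buyer can also combine several imperfect models, so a small firm may have something to sell even when a rival's model is much better. Which force prevails as demand grows should depend on how prediction error responds to spending.

\citet*{doz}, henceforth DOZ, provide a framework for this question. Firms decide whether to enter, choose models, train them on independent data and post prices. A consumer buys any set of models and forms a weighted average. DOZ show that some equilibrium of the simultaneous game is efficient when models have decreasing marginal returns, that is, when the consumer's valuation is submodular. They also show that an incumbent facing one challenger deters entry, for some parameters, by choosing a model that is too biased or too costly. This leaves open how inefficient equilibria can be, what happens when models are complements, and whether deterrence survives in a large market.

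We answer these questions when biases do not cancel and have bounded dimension, conditions that cover the forecasting, regression and common-bias examples in DOZ. There are two main findings. First, the only obstacle to efficiency is a single model that rivals the accuracy of a whole industry. Second, whether such a model gets built is decided by the difference between two scaling exponents.

Let $W^*$ be the smallest attainable sum of prediction error and training cost per consumer, and let $h$ be the ratio of $W^*$ to the error of the best single model in use. Theorem~\ref{t:welfare} shows that in every equilibrium with small $h$, a consumer's prediction error \emph{plus her payments} is at most $(1+O(\sqrt h))W^*$, up to an exponentially small term if entry is random. So the market selects nearly the best mix of techniques, sizes and numbers of firms, and competes profits away. The cost function is arbitrary, and no pricing equilibrium is selected. This last point matters, because incumbents can sometimes capture the entire value of an entrant's model.

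Theorem~\ref{t:moat} is a converse. An incumbent can exclude every group of entrants by training a model whose error is a small fixed fraction of $W^*$ and then adding suitable bias. This combines the two deterrence strategies of DOZ.

Theorem~\ref{t:scaling} applies both results to growing markets. Suppose that reaching error $\eps$ costs about $\eps^{-p}$ with one model and $\eps^{-q}$ with any number of models. We call $\gamma=p-q$ the \emph{scaling gap}. Every sequence of equilibria behaves as follows.
\begin{center}
\begin{tabular}{lcc}
\hline
 & Simultaneous entry & One firm moves first\\
\hline
$0<\gamma<1$ & perfect competition & monopoly\\
$\gamma>1$ & perfect competition & perfect competition\\
\hline
\end{tabular}
\end{center}
The monopoly entry requires that firms can add bias or that some model is unbiased, and it extends to $\gamma=0$. Consumers' share of the surplus tends to one under competition and to zero under monopoly. For linear regression, the theorem says that a data moat survives any growth in demand if the cost of a dataset is subquadratic in its size, and fails if it is superquadratic. Decreasing returns to scale are not enough to prevent monopoly.

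Section~\ref{s:setup} describes the game. Sections~\ref{s:entry} and~\ref{s:deter} study competition and deterrence, Section~\ref{s:large} turns to large markets, and Section~\ref{s:conc} concludes. Proofs are in Appendix~\ref{a:proofs}.

\paragraph{Related Literature}

The closest work is DOZ. Our pricing stage is also a case of the game of \citet*{bnp}, who show that with a general valuation an efficient pricing equilibrium exists, but that prices need not be unique and sellers can fail to coordinate. The first step in the proof of Proposition~\ref{p:prices} is their characterization argument. Neither paper bounds the welfare of all equilibria with endogenous models.

Several papers connect scaling laws to the economics of AI. \citet*{jjs} and \citet*{qjlh} derive the data or compute that a challenger needs in order to enter, and \citet{hm} study a monopolist's training decision. \citet*{ikl} relate concentration to returns to scale in a model of production with AI. Our threshold concerns strategic investment when buyers combine products, and it lies strictly inside the region of decreasing returns. \citet*{lob} and \citet*{ruben} compare ensembles with single models at a fixed budget, which is the comparison that defines $\gamma$.

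We draw on the theory of endogenous sunk costs \citep{sutton}, of deterrence by investment \citep{spence,dixit}, and of competitive limits under free entry \citep{hart,novshek}. That complementary products can fail to appear in a competitive market goes back to \citet{makowski}. Two proof ideas are borrowed. Summing incentive constraints over deviations to an optimal profile is the smoothness method of \citet{rough}. The gain from mixing one more model into an average is the basic step of greedy convex approximation \citep{fw,jones,barron}. The main new step bounds the part of this gain that rivals can take from an entrant.

\section{Basic Setup}\label{s:setup}

There are $s$ identical consumers, and we call $s$ the size of the market. Each predicts an outcome equal to $f(x)$ plus independent mean-zero noise, under squared loss. The distributions of $f$ and $x$ are common knowledge. We measure all losses net of the noise variance.

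Firms choose from a common menu of models. A model $M$ specifies a dataset size and an estimator. It costs $c(M)>0$ to train and nothing to distribute. Only finitely many models cost less than any given amount, and $\ul c$ is the lowest cost. Datasets are independent across firms given $f$.

If firm $i$ predicts $\hat f_i(x)$, write
\[
e_i=\hat f_i(x)-f(x)=b_i+\xi_i,\qquad b_i=\EE[\hat f_i(x)\mid f,x]-f(x).
\]
Under the inner product $\ip{g}{g'}=\EE[gg']$, the $\xi_i$ are orthogonal to each other and to all biases. The model has squared bias $B_i=\|b_i\|^2$, variance $V_i=\|\xi_i\|^2$, which we assume is positive, and \emph{error} $\ell_i=B_i+V_i$. These depend only on the model, so we also write $b(M)$ and $\ell(M)$.

A \emph{market} $S$ is a finite set of firms together with their models. Its total cost is $C(S)$. A consumer who owns these models has loss
\[
L(S)=\min\Big\{\Big\|\sum_{i\in S}w_ie_i\Big\|^2: w\ge0,\ \sum_{i\in S}w_i=1\Big\}.
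\]
The optimal weights $w^S$ are unique. We write $e_S=\sum_iw_i^Se_i$, $z_S=\sum_iw_i^Sb_i$ and $v_S=\sum_i(w_i^S)^2V_i$, so that $L(S)=\|z_S\|^2+v_S$. A consumer who buys nothing has loss $L(\emptyset)=u$. As in DOZ, this outside option is poor: $u\ge2\ell(M)$ for every model.

Entry takes place in finitely many stages, and each firm moves in one of them. It observes earlier choices and then trains one model or stays out. Entry is \emph{free}: more than $su/\ul c$ firms move in the last stage. Entry is \emph{simultaneous} if there is one stage. There is an \emph{incumbent} if the first stage contains only firm 1. After entry, firms observe all models and simultaneously post prices $\pi_i\ge0$. Each consumer then buys a bundle $P$ that minimizes $L(P)+\sum_{i\in P}\pi_i$. Firm $i$'s revenue per consumer is $r_i$, and $R=\sum_ir_i$.

An \emph{equilibrium} is a subgame perfect equilibrium in which prices and purchases are pure and all consumers behave alike. Entry may be random. Equilibria exist: every pricing subgame has a pure equilibrium \citep[Proposition 1]{doz}, and the entry game is finite once we discard models that cost more than $su$. The first-best social cost is
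\[
W^*=\min_S\,\{L(S)+C(S)/s\}.
\]
We assume $W^*<u$ and fix a minimizer $S^*$.

Except in Section~\ref{s:cancel}, we maintain the following condition.

\begin{assumption}\label{a:bias}
(i) Any two available biases satisfy $\ip{b}{b'}\ge0$. (ii) There is $d\ge1$ such that, for any available biases $b_1,\dots,b_n$ and positive weights $w_1,\dots,w_n$,
\[
\sum_kw_k\|b_k\|^2\le d\,\max_i\sum_kw_k\ip{b_i}{b_k}.
\]
\end{assumption}

Part (i) says that biases do not offset each other. The next lemma explains why $d$ is a measure of dimension.

\begin{lemma}\label{l:dim}
Given (i), part (ii) holds if the biases span a space of dimension at most $d$. It also holds if the menu is a union of $d$ families within each of which $\ip{b}{b'}\ge\min\{\|b\|^2,\|b'\|^2\}$.
\end{lemma}

So a common bias direction gives $d=1$. So do nested series approximations, although their biases span an infinite-dimensional space. We will return to two examples.

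\begin{example}[Regression]\label{e:ols}
The function $f$ is linear in $d$ independent standard normal covariates, and the noise is normal. A model is a least squares regression on a nonempty subset of the covariates with $n\ge d+2$ observations, and it costs $n^\rho$ with $\rho>0$. The bias is minus the sum of the omitted terms, so Assumption~\ref{a:bias} holds. The variance is of order $1/n$.
\end{example}

\begin{example}[Power laws]\label{e:power}
Biases have a common direction. A model of size $n\in\{1,2,\dots\}$ costs $n$ and has variance $n^{-\alpha}$. Its squared bias can be set to $j^{-\beta}$ for any positive integer $j\le n$. Here $\alpha,\beta>0$.
\end{example}

The following facts about optimal weights are used throughout.

\begin{lemma}\label{l:weights}
Let $S$ be a nonempty market and $w=w^S$.
\begin{enumerate}[(i)]
\item $w_i\ell_i\le L(S)$ for each $i$, and $\sum_iw_iB_i\le dL(S)$.
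\item If $\emptyset\ne E\subseteq S$, then $L(E)-L(S)\ge\|z_E-z_S\|^2+\sum_{i\in S\setminus E}w_i^2V_i$.
\item If $w_i<1$, then $L(S\setminus\{i\})-L(S)\le w_i^2\ell_i/(1-w_i)$.
\end{enumerate}
\end{lemma}

\subsection{Discussion}

Relative to DOZ, we add free entry and Assumption~\ref{a:bias}, give all firms the same menu, and drop decreasing marginal returns. Having $s$ consumers is equivalent to dividing costs by $s$ in their game. Any number of firms may commit to models before the last stage, so the timing allows for several incumbents.

An error component that is common to all models and orthogonal to the rest can be absorbed into the noise, because weights sum to one. A public dataset can be handled by conditioning on it in the definition of bias, provided Assumption~\ref{a:bias} holds for the resulting biases.

\section{Competitive Entry}\label{s:entry}

We first describe all pricing equilibria, including those in which some models go unsold.

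\begin{proposition}\label{p:prices}
In any pricing equilibrium of a nonempty market $S$, with $w=w^S$:
\begin{enumerate}[(i)]
\item Consumers attain the loss $L(S)$.
\item For each firm $i$ there is a bundle $E\subseteq S\setminus\{i\}$ such that
\[
L(E)-L(S)=\sum_{k\in S\setminus E}r_k\quad\text{and}\quad r_k\ge L(E)-L(E\cup\{k\})\ \text{ for all }k\in S.
\]
\item $R-r_i\le\ell_i-L(S)$ for each $i$.
\item If $w_i<1$, then $r_i\le w_i^2\ell_i/(1-w_i)$.
\end{enumerate}
\end{proposition}

By (i), we can write $L$ for the loss in the realized market. Consumer surplus is $u-L-R$ per person, and it is zero under monopoly by (ii). Part (ii) guarantees a firm its marginal value to \emph{some} bundle, but this can be far below its marginal value to the market.

\begin{example}[Hold-up]\label{e:holdup}
Three models have unit variance and biases $(1,1)$, $(0,2)$ and $(3,0)$ in orthonormal coordinates. Then $L(\{1\})=L(\{1,3\})=3$, $L(\{1,2\})=11/4$, $L(\{2,3\})=10/3$ and $L(\{1,2,3\})=65/24$. Model 3 adds $1/24$ to the market. Yet the prices $(15/24,\,7/24,\,0)$ are an equilibrium: the full bundle is optimal, and so are $\{1\}$ and $\{2,3\}$. Firm 2 collects all of the value that firm 3 creates.
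\end{example}

Private and social returns to entry therefore differ. Our first theorem shows that the difference is negligible unless some model is dominant.

\begin{theorem}\label{t:welfare}
There is a constant $A$, depending only on $d$, such that the following holds for every menu, market size, timing and equilibrium.
\begin{enumerate}[(i)]
\item $\EE[L]\le(d+1)W^*$.
\item Let $\ul\ell$ be the smallest error of a model that belongs to $S^*$ or is trained with positive probability, and let $h=W^*/\ul\ell$. If $h\le1/A$, then
\[
W^*\le\EE[L+C/s]\le\EE[L+R]\le(1+A\sqrt h)\,W^*+u\,e^{-1/(Ah)}.
\]
The last term can be dropped if entry is pure.
\end{enumerate}
\end{theorem}

Part (i) says that even a monopolist must supply nearly first-best accuracy. Part (ii) bounds deadweight loss and profits together, and does so relative to $W^*$ rather than to the much larger gross surplus. It needs no information about the equilibrium if the menu has a floor on error, as when datasets have a fixed size. In general $h$ controls concentration: by part (i) and Lemma~\ref{l:weights}, the expected largest weight is at most $(d+1)h$.

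The idea is that $w_i^2V_i$, a firm's contribution to the variance of the average, acts as a competitive price. Actual revenues exceed these prices by $O(hW^*)$ in total. To hold up an entrant, rivals must make consumers indifferent to a bundle for which the entrant is of little use. By Lemma~\ref{l:weights}(ii), moving the bias of the bundle uses up the excess of revenues over competitive prices. So the bias can move very little, and entrants are paid almost competitively. The conditions that no model in $S^*$ can profitably enter then add up to the welfare bound.

\section{Entry Deterrence}\label{s:deter}

Now suppose there is an incumbent. Let $K_1(\eps)$ be the least cost of a model with error at most $\eps$. Theorem~\ref{t:welfare}(i) implies that a monopolist must spend at least $K_1((d+1)W^*)$. Accuracy alone may not keep rivals out, however, since even a poor model is useful if its errors differ from the incumbent's. The incumbent may need to share its rivals' biases.

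\begin{definition}
The menu \emph{allows shrinkage} if there is $a\ge1$ with the following property. For each model $M$, and each convex combination $z$ of zero and available biases, some model $M'$ satisfies
\[
c(M')\le c(M),\qquad\ell(M')\le a\big(\ell(M)+\|z\|^2\big),\qquad\ip{b(M')}{b}\ge\ip zb\ \text{ for all available }b.
\]
\end{definition}

In words, a firm with an accurate model can degrade it to imitate a given bias. With a common bias direction, it is enough that a firm can scale its bias up to any level on the menu, and to intermediate levels within a constant factor. Example~\ref{e:power} has this property.

\begin{theorem}\label{t:moat}
Suppose there is an incumbent and the menu allows shrinkage. Let
\[
D=\frac{W^*}{8}+\frac1s\,K_1\Big(\frac{W^*}{16da^2}\Big).
\]
In every equilibrium, the incumbent's expected profit per consumer is at least $u-D$, and it is a monopolist with probability at least $1-2D/u$. In particular, if $D<u/2$, every pure equilibrium is a monopoly with zero consumer surplus.
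\end{theorem}

The proof sorts affordable rival models into two groups. Those with high bias are made useless, because the incumbent adopts part of their bias. Those with low bias must be noisy or expensive, since otherwise an industry of their copies would beat the first best. Accuracy alone excludes them.

Theorems~\ref{t:welfare} and~\ref{t:moat} turn on the same quantity, and neither restricts the shape of costs. If a model with error a small fraction of $W^*$ is affordable, the incumbent takes the market. If every model with error below a large multiple of $W^*$ costs more than $su$, then $h$ is small and the market is nearly competitive.

\section{Large Markets}\label{s:large}

We now fix the menu and $u$, and let $s\to\infty$. Let $K_\infty(\eps)$ be the least total cost of a market with loss at most $\eps$. Suppose that, as $\eps\to0$,
\[
K_1(\eps)=\eps^{-p+o(1)},\qquad K_\infty(\eps)=\eps^{-q+o(1)},\qquad0<q\le p<\infty,
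\]
and let $\gamma=p-q$. Call a sequence of equilibria \emph{competitive} if $\EE[L+R]/W^*\to1$ and the expected largest weight tends to zero. Call it \emph{monopolized} if the probability that the incumbent is the only firm tends to one. Expected consumer surplus tends to $u$ in the first case and to zero in the second.

\begin{theorem}\label{t:scaling}
\begin{enumerate}[(i)]
\item If $\gamma>1$, every sequence of equilibria is competitive, whatever the timing.
\item If $\gamma>0$ and entry is simultaneous, every sequence of equilibria is competitive.
\item Suppose $\gamma<1$, there is an incumbent, and the menu allows shrinkage or contains an unbiased model. Then every sequence of equilibria is monopolized. The incumbent spends at least $s^{\gamma/(1+q)-o(1)}$ times the total first-best social cost $sW^*$.
\end{enumerate}
\end{theorem}

An efficient industry has social cost about $s^{-1/(1+q)}$ per consumer. Matching its accuracy alone costs about $s^{p/(1+q)}$, while a monopoly is worth about $s$. The comparison is between $p$ and $q+1$. Under simultaneous entry a firm takes its rivals' choices as given, so it has no reason to spend more than an unthreatened monopolist would. When $\gamma>0$, that is too little to dominate.

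The range $0<\gamma<1$ is thus one of monopoly without natural monopoly. The incumbent spends far more than an efficient industry, and its model is at best comparably accurate in the sense that matters for deterrence. The waste per consumer still vanishes, so the largest effect is on the division of surplus. A simple policy removes both effects.

\begin{corollary}\label{c:cap}
Suppose $\gamma>0$ and models that cost more than $s^\theta$ are prohibited, where $\frac q{1+q}<\theta<\frac p{1+q}$. Then $W^*$ is unchanged for large $s$, and every sequence of equilibria is competitive, whatever the timing.
\end{corollary}

In Example~\ref{e:ols}, $\gamma=(\rho-1)_+$, so the threshold is $\rho=2$. To see why, note that each of $n$ competitive firms earns about $1/n^2$ per consumer. The market is therefore worth about $n^2$ times one firm's cost, while matching the industry's precision costs $n^\rho$ times one firm's cost.

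In Example~\ref{e:power},
\[
\gamma=(1-\alpha)_+\Big(\frac1\alpha-\frac1\beta\Big)_+.
\]
If bias falls no faster than variance, the incumbent monopolizes at every large market size, however slowly error declines with spending. Competition against an incumbent needs variance to be the main source of error and to be expensive to reduce within one firm.

Shrinkage can be decisive. Take $\alpha=0.45$ and $\beta=1$, so that $\gamma\approx0.67$ and the market is monopolized. If firms must use the least biased model of each size, then $p$ and $q$ are unchanged, but no pure equilibrium of a large market is a monopoly. Appendix~\ref{a:examples} verifies these claims.

\subsection{Biases That Cancel}\label{s:cancel}

Theorem~\ref{t:welfare} fails without Assumption~\ref{a:bias}(i). Suppose three models each cost one. The first is unbiased with unit variance. The others have opposite biases of norm two and variance $\nu<1$. Among unbiased rivals, a lone biased model is equivalent to an unbiased one with variance $4+\nu$. So under simultaneous entry it is an equilibrium for $n\ge2$ firms to train the unbiased model, where $n(n-1)\le s\le n(n+1)$. Social cost is about $2/\sqrt s$, while an equal mix of the biased models achieves about $2\sqrt{\nu/s}$. Yet $h\to0$.

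The quadratic threshold, on the other hand, needs no restriction on the geometry of biases.

\begin{proposition}\label{p:general}
Drop Assumption~\ref{a:bias} and the scaling conditions on $K_1$ and $K_\infty$. Suppose that the cheapest model with variance at most $\eps$, and the cheapest unbiased such model, both cost $\eps^{-\rho+o(1)}$ with $\rho>0$. If $\rho>2$, then along every sequence of equilibria expected consumer surplus tends to $u$ and $\EE[\sum_iw_i^2]\to0$. If $\rho<2$ and there is an incumbent, every sequence of equilibria is monopolized.
\end{proposition}

\section{Conclusion}\label{s:conc}

When buyers can average models, free entry is nearly efficient unless one model is about as accurate as an efficient industry. A first mover builds such a model when the cost exponent for one firm exceeds that for an industry by less than one. Measuring the scaling law of a single model is therefore not enough to predict market structure. One also needs the scaling law of ensembles trained on independent data.

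Several questions remain open. We do not know whether $\sqrt h$ is the best rate in Theorem~\ref{t:welfare}, and our constant $A$ is large. Theorem~\ref{t:scaling} does not cover $\gamma=1$, or simultaneous entry with $\gamma=0$. We have not treated mixed prices, heterogeneous consumers, or entry that is sequential all the way to the last firm.

\appendix
\section{Proofs}\label{a:proofs}

\subsection{Proof of Lemma \ref{l:dim}}
\begin{proof}
Let $\lambda=\max_i\sum_kw_k\ip{b_i}{b_k}$. The matrix with entries $w_k\ip{b_i}{b_k}$ is nonnegative with row sums at most $\lambda$, so its eigenvalues have modulus at most $\lambda$. If the biases span at most $d$ dimensions, its rank is at most $d$. Its trace $\sum_kw_k\|b_k\|^2$ is then at most $d\lambda$.

For the second claim, assign each index to one family, and let $i$ have the largest bias within a given family. Then $\lambda\ge\sum_kw_k\ip{b_i}{b_k}$, which is at least the sum of $w_k\|b_k\|^2$ over that family. Now add over families.
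\end{proof}

\subsection{Proof of Lemma \ref{l:weights}}
\begin{proof}
The vector $e_S$ is the point of least norm in the convex hull of the $e_i$. This is equivalent to
\begin{equation}\label{q:foc}
\ip{e_i}{e_S}\ge L(S)\quad\text{for all }i\in S,\text{ with equality if }w_i>0.
\end{equation}
(i) If $w_i>0$, then $L(S)=w_iV_i+\ip{b_i}{z_S}\ge w_i\ell_i$ by Assumption~\ref{a:bias}(i). Also $\ip{b_i}{z_S}\le L(S)$, so Assumption~\ref{a:bias}(ii) gives the second claim.

(ii) By \eqref{q:foc}, $\ip{e_E}{e_S}\ge L(S)$. Setting $w_i^E=0$ outside $E$, we get
\[
L(E)-L(S)\ge\|e_E-e_S\|^2=\|z_E-z_S\|^2+\sum_{i\in S}(w_i^E-w_i)^2V_i.
\]

(iii) We may assume $w_i>0$. Dropping $i$ and rescaling the other weights gives the vector $e_S+\frac{w_i}{1-w_i}(e_S-e_i)$. The two terms are orthogonal by \eqref{q:foc}, so
\begin{equation}\label{q:drop}
L(S\setminus\{i\})-L(S)\le\frac{w_i^2}{(1-w_i)^2}\big(\ell_i-L(S)\big).
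\end{equation}
Finally, $\ell_i-L(S)\le(1-w_i)\ell_i$ by (i).
\end{proof}

We record one more bound. For a nonempty bundle $E$, a firm $k$ and $t\in[0,1]$, evaluate the loss of $(1-t)e_E+te_k$. Since $\ip{e_E}{e_k}\ge0$,
\begin{equation}\label{q:step}
L(E)-L(E\cup\{k\})\ge2t\big(L(E)-\ip{e_E}{e_k}\big)-t^2\big(L(E)+\ell_k\big).
\end{equation}

\subsection{Proof of Proposition \ref{p:prices}}
\begin{proof}
Let $P$ be the bundle bought and $J=L(P)+R$. Write $\pi(F)$ for the total price of a bundle $F$. For any $F$ containing $k$,
\begin{equation}\label{q:nodev}
L(F)+\pi(F\setminus\{k\})+r_k\ge J.
\end{equation}
Otherwise firm $k$ could charge slightly more than $r_k$, and $F$ would be strictly better than every bundle without $k$.

Let $E$ be any optimal bundle. For $k\in E$, inequality \eqref{q:nodev} with $F=E$ gives $r_k=\pi_k$. Hence $L(E)-L(P)=\sum_{k\in S\setminus E}r_k$. For $k\notin E$, it gives $r_k\ge L(E)-L(E\cup\{k\})$ on taking $F=E\cup\{k\}$.

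Apply the last inequality to $E=P$. No unsold model improves on $P$, so $P$ is nonempty and $\ip{e_k}{e_P}\ge L(P)$ for all $k\in S$. By \eqref{q:foc}, $e_P=e_S$, which proves (i). Some optimal bundle omits $i$, since otherwise firm $i$ could raise its price slightly and still sell. This proves (ii). Part (iii) is \eqref{q:nodev} with $F=\{i\}$. For (iv), if $i\in P$ then $r_i\le L(P\setminus\{i\})-L(P)$. The optimal weights for $P$ are those for $S$, so Lemma~\ref{l:weights}(iii) applies.
\end{proof}

\subsection{Proof of Theorem \ref{t:welfare}}

The first lemma is a revenue guarantee that holds in any market.

\begin{lemma}\label{l:guarantee}
In any pricing equilibrium of $S$, for each $j\in S$ and $t\in[0,1]$,
\[
r_j\ge t\big(L(S\setminus\{j\})-B_j\big)-t^2V_j.
\]
\end{lemma}
\begin{proof}
Take $E\subseteq S\setminus\{j\}$ from Proposition~\ref{p:prices}(ii), and note that $L(E)\ge L(S\setminus\{j\})$. If $E$ is nonempty, convexity gives
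\[
L(E\cup\{j\})\le\|(1-t)e_E+tb_j\|^2+t^2V_j\le(1-t)L(E)+tB_j+t^2V_j.
\]
If $E$ is empty, then $r_j\ge u-B_j-V_j\ge t(u-B_j)-t^2V_j$, because $u-B_j\ge2V_j$.
\end{proof}

The second lemma is the main step. Fix a market $S$ and a firm $j$, which may or may not be in $S$, and let $S^0=S\setminus\{j\}$. For $m\in S^*$, let $S^m$ consist of $S^0$ and firm $j$ with the model of $m$. Fix arbitrary pricing equilibria in $S$ and in each $S^m$. Let $R$ be total revenue in $S$, and let $r^m$ be firm $j$'s revenue in $S^m$. Write $w^*$, $z^*$ and $v^*$ for the weights, bias and variance of $S^*$.

\begin{lemma}\label{l:key}
Suppose $S^0$ is nonempty, $L(S^0)\le\lambda$ and $L(S^*)\le\lambda$. Suppose every model in $S$ and $S^*$ has error at least $\lambda/\eta$, where $0<\eta\le1/2$. Then
\[
L(S)+R\le L(S^*)+\sum_{m\in S^*}r^m+16d\sqrt\eta\,\lambda.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: revenues are nearly competitive.} Let $T$ be $S$ or one of the $S^m$, with weights $w$. Then $L(T)\le\lambda$, so $w_i\le\eta$ by Lemma~\ref{l:weights}(i). Put $\bar r_i=w_i^2\ell_i/(1-w_i)$, which bounds firm $i$'s revenue by Proposition~\ref{p:prices}(iv). Lemma~\ref{l:weights}(i) gives $\bar r_i\le2w_i\lambda$. Moreover $\bar r_i-w_i^2V_i=w_i^2B_i+w_i\bar r_i\ge0$. Therefore
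\begin{equation}\label{q:rents}
\sum_{i\in T}(\bar r_i-w_i^2V_i)\le\eta d\lambda+2\eta\lambda\le\delta,\qquad\text{where }\delta=3d\eta\lambda.
\end{equation}
In particular $R\le v_S+\delta$. Combining \eqref{q:rents} with Lemma~\ref{l:weights}(ii), every nonempty $E\subseteq T$ satisfies
\begin{equation}\label{q:close}
L(E)-L(T)\le\sum_{i\in T\setminus E}\bar r_i\quad\Longrightarrow\quad\|z_E-z_T\|^2\le\delta.
\end{equation}

\emph{Step 2: hold-up is limited.} Fix $m$, and let $E\subseteq S^0$ be the bundle that Proposition~\ref{p:prices}(ii) gives for firm $j$ in $S^m$. If $E$ were empty, we would have $r^m\ge u/2$. But $r^m\le2\eta\lambda\le\lambda\le\eta u/2$, so $E$ is nonempty. The premise of \eqref{q:close} holds for the pair $(E,S^m)$ by Proposition~\ref{p:prices}(ii). It holds for $(S^0,S^m)$ and $(S^0,S)$ by Lemma~\ref{l:weights}(iii). The triangle inequality gives
\[
\|z_E-z_S\|\le3\sqrt\delta.
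\]
Also $L(S)\le L(E)\le L(S^m)+\sum_i\bar r_i\le3\lambda$. Now apply \eqref{q:step} with $k=j$ and $t=w_m^*$. Since $j\notin E$, we have $\ip{e_E}{e_j}=\ip{z_E}{b_m}$, and so
\[
r^m\ge2w_m^*\Big(L(S)-\ip{z_S}{b_m}-3\sqrt{\delta B_m}\Big)-(w_m^*)^2\big(V_m+B_m+3\lambda\big).
\]

\emph{Step 3: adding up.} By Lemma~\ref{l:weights}(i), $w_m^*\le\eta$ and $\sum_mw_m^*B_m\le d\lambda$. Hence $\sum_mw_m^*\sqrt{B_m}\le\sqrt{d\lambda}$, and
\[
\sum_mr^m\ge2L(S)-2\ip{z_S}{z^*}-v^*-6\sqrt{\delta d\lambda}-4d\eta\lambda.
\]
The first three terms on the right equal $L(S)+v_S-L(S^*)+\|z_S-z^*\|^2$. Using $R\le v_S+\delta$, we obtain
\[
L(S)+R\le L(S^*)+\sum_mr^m+\big(6\sqrt3+7\sqrt\eta\big)d\sqrt\eta\,\lambda,
\]
and $6\sqrt3+7\sqrt\eta<16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:welfare}]
Condition on an on-path history at the start of the last stage. It is enough to prove the upper bounds for each such history. Consumers can buy nothing, so $L+R\le u$ always. If all last-stage firms entered with probability one, their costs would exceed $su$, and one of them would make an expected loss. So some last-stage firm $j$ stays out with positive probability and has zero expected profit. Let $S$ be the realized market, and define $S^0$ and $r^m$ as above. A deviation by $j$ does not affect $S^0$. No deviation is profitable, so
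\begin{equation}\label{q:free}
\EE\Big[\sum_{m\in S^*}r^m\Big]\le C(S^*)/s.
\end{equation}

(i) Apply Lemma~\ref{l:guarantee} in $S^m$ with $t=w_m^*$, and sum over $m$. By Lemma~\ref{l:weights}(i),
\[
\sum_mr^m\ge L(S^0)-\sum_mw_m^*B_m-v^*\ge L(S^0)-(d+1)L(S^*).
\]
With \eqref{q:free}, this gives $\EE[L(S)]\le\EE[L(S^0)]\le(d+1)W^*$.

(ii) The first inequality is the definition of $W^*$. The second holds because firms can guarantee zero profit. For the third, take $A=5000d^4$ and let $\lambda_0=4dW^*$, which is less than $u$. By Markov's inequality, $L(S^0)\le\lambda_0$ with probability at least $1/2$.

We first make this probability close to one. Call a firm in $S^0$ \emph{good} if $B_i\le2d\lambda_0$, and let $X$ be the sum of $1/\ell_i$ over good firms. When $L(S^0)\le\lambda_0$, Lemma~\ref{l:weights}(i) shows that good firms have total weight at least $1/2$, and that each weight is at most $\lambda_0/\ell_i$. So $X\ge1/(2\lambda_0)$ on this event, and $\EE[X]\ge1/(4\lambda_0)$. Firms randomize independently, so $X$ is a sum of independent variables in $[0,1/\ul\ell]$. Chernoff's bound gives
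\[
\Pr\big[X<1/(8\lambda_0)\big]\le e^{-\ul\ell\,\EE[X]/8}\le e^{-1/(128dh)}\le e^{-1/(Ah)}.
\]

Suppose $X\ge1/(8\lambda_0)$. Giving each good firm weight $1/(X\ell_i)$ produces squared bias at most $2d\lambda_0$ and variance at most $1/X$. So $L(S^0)\le(2d+8)\lambda_0\le40d^2W^*$. Lemma~\ref{l:key} applies with $\lambda=40d^2W^*$ and $\eta=40d^2h$, and it yields
\[
L(S)+R\le L(S^*)+\sum_mr^m+A\sqrt h\,W^*,
\]
because $16\cdot40^{3/2}<5000$. On the complementary event, use $L+R\le u$ and $r^m\ge0$. Taking expectations and applying \eqref{q:free} proves the bound. If entry is pure, the complementary event has probability less than one, and hence zero.
\end{proof}

\subsection{Proof of Theorem \ref{t:moat}}

Call the incumbent's model a \emph{moat} if $\ell_1-L(\{1\}\cup T)<C(T)/s$ for every nonempty set $T$ of rivals with any models.

\begin{lemma}\label{l:moat}
Suppose some moat $M$ has $\ell(M)+c(M)/s\le D$. In every equilibrium, the incumbent's expected profit per consumer is at least $u-D$. Conditional on any action that it takes with positive probability, it is a monopolist with probability at least $1-2D/u$.
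\end{lemma}
\begin{proof}
Suppose the incumbent trains $M$. By Proposition~\ref{p:prices}(iii), its rivals' total profit is strictly negative whenever any of them enters. Each can guarantee zero, so none enters in any continuation equilibrium. The incumbent then earns at least $u-D$, and so must earn as much from every action it uses. Its revenue is never above $u$. If a rival $k$ is present, Proposition~\ref{p:prices}(iii) gives $r_1\le\ell_k\le u/2$, and if the incumbent stays out its revenue is zero. The probability bound follows.
\end{proof}

To verify that a model is a moat, put $g_k=\ell_1-\ip{b_1}{b_k}$. For any weights on $\{1\}\cup T$, with average error $e$,
\[
\|e\|^2=\ell_1+2\ip{e_1}{e-e_1}+\|e-e_1\|^2\ge\ell_1-\sum_{k\in T}\big(2w_kg_k-w_k^2V_k\big).
\]
Maximizing each summand over $w_k\ge0$ gives
\begin{equation}\label{q:gain}
\ell_1-L(\{1\}\cup T)\le\sum_{k\in T}\frac{(g_k)_+^2}{V_k}.
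\end{equation}

\begin{proof}[Proof of Theorem \ref{t:moat}]
Let $\eps=W^*/(16da^2)$. We may assume that some model has error at most $\eps$, and we let $M$ be the cheapest. Call a model \emph{cheap} if $c/s\le W^*/4$. Let $\mathcal H$ be the finite set of cheap models with $B>W^*/4$.

We construct $M'$ with $c(M')\le c(M)$, $\ell(M')\le W^*/8$, and $\ip{b(M')}{b}\ge\ell(M')$ for the bias $b$ of every model in $\mathcal H$. If $\mathcal H$ is empty, take $M'=M$. Otherwise let $y$ be the point of least norm in the convex hull of these biases. Then $\ip yb\ge\|y\|^2$ for each of them, with equality for those that have positive weight in $y$. Assumption~\ref{a:bias}(ii) gives $\|y\|^2\ge W^*/(4d)$. Put $t=2a\eps/\|y\|^2$, so that $t\le1/(2a)$, and let $z=ty$. Then $\|z\|^2=2a\eps t\le\eps$. Shrinkage provides $M'$ with $c(M')\le c(M)$ and
\[
\ell(M')\le2a\eps\le W^*/8,\qquad\ip{b(M')}{b}\ge t\|y\|^2=2a\eps\ \text{ for all these }b.
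\]

We claim that $M'$ is a moat. If $T$ contains a model that is not cheap, then $C(T)/s>\ell(M')$ and there is nothing to prove. A rival with a model in $\mathcal H$ has $g_k\le0$. For any other cheap model, a market of $\lceil\sqrt{sV/c}\,\rceil$ copies shows that
\[
W^*\le B+2\sqrt{Vc/s}+c/s,\qquad\text{and hence}\qquad\sqrt{Vc/s}\ge W^*/4>\ell(M')\ge g_k.
\]
So each summand in \eqref{q:gain} is less than $c(M_k)/s$. Lemma~\ref{l:moat} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:scaling} and Corollary \ref{c:cap}}

When some models go unsold, Proposition~\ref{p:prices} does not bound a firm's revenue by its marginal value to the market. The following weaker bound suffices.

\begin{lemma}\label{l:cap}
In any pricing equilibrium of $S$, $r_i\le L(S\setminus\{i\})+9\ell_i$.
\end{lemma}
\begin{proof}
Let $T=S\setminus\{i\}$, and take $E\subseteq T$ from Proposition~\ref{p:prices}(ii). Put $F=L(T)$ and $G=L(E)\ge F$. Since $r_i\le G$, it is enough to show that $G-F\le9\ell_i$. This is clear if $T$ is empty. Otherwise Assumption~\ref{a:bias}(i) gives
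\[
L(S)\ge\min_t\{t^2\ell_i+(1-t)^2F\}=\frac{\ell_iF}{\ell_i+F}.
\]
By Proposition~\ref{p:prices}(iii), $\sum_{k\in T}r_k\le\ell_i^2/(\ell_i+F)$.

If $E$ is empty, each $k\in T$ earns at least $u/2$, so $G=u\le2\ell_i$. If not, apply \eqref{q:step} to each $k\in T$ with $t=\tau w_k^T$, where $\tau=(G-F)/(4G)$. We have $2\ip{e_E}{e_T}\le G+F$ and $\sum_k(w_k^T)^2\ell_k\le F\le G$. Summing over $k$ therefore gives
\[
\sum_{k\in T}r_k\ge\tau(G-F)-2\tau^2G=\frac{(G-F)^2}{8G}.
\]
So $x=G-F$ satisfies $x^2\le8\ell_i^2(F+x)/(\ell_i+F)\le8\ell_i^2+8\ell_ix$, which implies $x\le9\ell_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:scaling} and Corollary \ref{c:cap}]
The scaling conditions give
\[
W^*=s^{-1/(1+q)+o(1)},\qquad\mu:=\min_M\{\ell(M)+c(M)/s\}=s^{-1/(1+p)+o(1)}.
\]
They also imply that a model with cost at most $s^{\theta+o(1)}$, for $\theta>0$, has error at least $s^{-\theta/p-o(1)}$.

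Suppose $h$ is bounded by a negative power of $s$. Then $ue^{-1/(Ah)}=o(W^*)$, so $\EE[L+R]/W^*\to1$ by Theorem~\ref{t:welfare}(ii). The expected largest weight is at most $\EE[L]/\ul\ell\le(d+1)h$. So the sequence is competitive, and it remains to bound $h$.

\emph{Part (i).} No model in $S^*$ or on the equilibrium path costs more than $su$. Hence $h\le s^{1/p-1/(1+q)+o(1)}$, and the exponent is negative when $\gamma>1$.

\emph{Corollary \ref{c:cap}.} Since $C(S^*)\le sW^*=s^{q/(1+q)+o(1)}$, the market $S^*$ remains feasible for large $s$. The restricted menu satisfies Assumption~\ref{a:bias}, and $h\le s^{\theta/p-1/(1+q)+o(1)}$.

\emph{Part (ii).} Suppose firm $i$ trains $M$ with positive probability. By Lemma~\ref{l:cap}, this earns at most $\EE[L(S\setminus\{i\})]+9\ell(M)-c(M)/s$. By Lemma~\ref{l:guarantee} with $t=1$, the model that attains $\mu$ earns at least $\EE[L(S\setminus\{i\})]-\mu$. The two expectations are equal because entry is simultaneous. Therefore $c(M)/s\le\mu+9\ell(M)$, so either $\ell(M)\ge\mu$ or $c(M)\le10s\mu$. In both cases $\ell(M)\ge s^{-1/(1+p)-o(1)}$. Models in $S^*$ cost at most $sW^*\le s\mu$ and obey the same bound. Hence $h\le s^{1/(1+p)-1/(1+q)+o(1)}$, and the exponent is negative when $\gamma>0$.

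\emph{Part (iii).} We show that Lemma~\ref{l:moat} applies with $D\to0$. With shrinkage, this follows from the proof of Theorem~\ref{t:moat}, since $K_1(W^*/(16da^2))=s^{p/(1+q)+o(1)}=o(s)$.

Suppose instead that some model is unbiased. Averaging its copies shows that $q\le1$, so $p<2$. Choose $\theta\in(1/2,1/p)$, with $\theta>1$ if $p<1$. Let the incumbent train the cheapest model with $\ell_1\le s^{-\theta}$, which costs $o(s)$. Summing $w_i\le L/\ell_i$ over firms gives $1/L\le\sum_i1/\ell_i$, and hence
\begin{equation}\label{q:gain2}
\ell_1-L(\{1\}\cup T)\le\ell_1^2\sum_{k\in T}\frac1{\ell_k}.
\end{equation}
The left side is also less than $s^{-\theta}$. So we need only consider rivals with $c(M_k)<s^{1-\theta}$. If $p<1$, there are none for large $s$. If $p\ge1$, fix $\delta\in(0,2\theta-1)$. The scaling of $K_1$ and the bound $c\ge\ul c$ give $\kappa>0$ with $\ell(M)c(M)^{1+\delta}\ge\kappa$ for all $M$. For large $s$, each such rival therefore satisfies
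\[
\ell_kc(M_k)\ge\kappa s^{-\delta}>s^{1-2\theta}\ge s\ell_1^2.
\]
By \eqref{q:gain2}, the incumbent's model is a moat.

Finally, let $M$ be any model that the incumbent trains with positive probability. For large $s$ it is then a monopolist with probability at least $1/2$. We proved Theorem~\ref{t:welfare}(i) conditional on the history, so $\ell(M)\le2(d+1)W^*$. Thus $c(M)\ge s^{p/(1+q)-o(1)}=s^{\gamma/(1+q)-o(1)}\cdot sW^*$.
\end{proof}

\subsection{Proof of Proposition \ref{p:general}}
\begin{proof}
Proposition~\ref{p:prices}(i)--(iii), Lemmas~\ref{l:guarantee} and~\ref{l:moat}, and inequalities \eqref{q:drop} and \eqref{q:gain} do not use Assumption~\ref{a:bias}. Using \eqref{q:drop} in the proof of Proposition~\ref{p:prices}(iv) gives $r_i\le w_i^2\ell_i/(1-w_i)^2$.

Let $\rho>2$, and fix an unbiased model with variance $V$ and cost $c$. The zero-profit firm in the proof of Theorem~\ref{t:welfare} does not gain by training it. Lemma~\ref{l:guarantee} with $t=s^{-1/2}$ then gives $\EE[L]\le(V+c)s^{-1/2}$. Every model on the path costs at most $su$, and so has variance at least $s^{-1/\rho-o(1)}$. Let $H=\sum_iw_i^2$, with $H=1$ for the empty market. Since $L\ge\sum_iw_i^2V_i$ in a nonempty market, we get $\EE[H]\le s^{1/\rho-1/2+o(1)}\to0$. If $H\le1/4$, all weights are at most $1/2$ and $R\le2uH$. Otherwise $R\le u\le4uH$. So $\EE[L+R]\to0$.

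Let $\rho<2$. If the incumbent's model is unbiased, \eqref{q:gain} is \eqref{q:gain2} with $V_k$ in place of $\ell_k$. The argument around \eqref{q:gain2}, with $\rho$ in place of $p$ and variances in place of rivals' errors, gives an unbiased moat with $D\to0$.
\end{proof}

\subsection{Calculations for the Examples}\label{a:examples}

\emph{Example \ref{e:ols}.} A model with $n$ observations has error at least of order $1/n$, and the full regression attains this order. So $p=\rho$. Since $1/L\le\sum_i1/\ell_i$, loss $\eps$ requires $\sum_in_i$ of order at least $1/\eps$. Also $\sum_in_i^\rho\ge(\sum_in_i)^{\min\{\rho,1\}}$. One large full regression, or many small ones, attains this bound up to a constant. So $q=\min\{\rho,1\}$.

\emph{Example \ref{e:power}.} Clearly $p=1/\min\{\alpha,\beta\}$. By Lemma~\ref{l:weights}(i), a market with loss at most $\eps$ puts half its weight on models with $B_i\le2\eps$. These models satisfy
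\[
n_i\ge(2\eps)^{-1/\beta}\qquad\text{and}\qquad\sum_in_i^\alpha\ge1/(2\eps).
\]
Conversely, any collection meeting these conditions, with $j=n_i$, has loss $O(\eps)$. If $\alpha<\min\{1,\beta\}$, the cheapest collection, up to a constant, uses models of the least permitted size, and $q=1+(1-\alpha)/\beta$. Otherwise one model is cheapest up to a constant, and $q=p$. This gives the formula for $\gamma$.

For shrinkage, let $\|z\|=\zeta\le1$. If $\zeta^2\le j^{-\beta}$, keep the model. Otherwise replace $j$ by $\lfloor\zeta^{-2/\beta}\rfloor$. The new squared bias lies between $\zeta^2$ and $2^\beta\zeta^2$, so $a=2^\beta$ works.

Finally, let $\alpha=0.45$ and $\beta=1$, and require $j=n$. The constructions above use only $j=n$, so $p$ and $q$ are unchanged. A monopolist in a pure equilibrium has size $n\le su$, and $n\to\infty$ by Theorem~\ref{t:welfare}(i). Consider a last-stage entrant of size one. By Proposition~\ref{p:prices}(ii) and \eqref{q:step}, its revenue per consumer is at least of order
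\[
\big(n^{-0.45}+n^{-1}-n^{-1/2}\big)^2\sim n^{-0.9}\ge(su)^{-0.9}.
\]
This exceeds its cost $1/s$ for large $s$, a contradiction.

\end{document}
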